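# A direct proof of the $m$th-order affine Pólya–Szegő principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $m$th-order affine Pólya–Szegő principle of Langharst, Roysdon and Zhao, including its equality cases. It uses no affine isoperimetric inequality, Minkowski problem or convex symmetrization. Jensen's inequality and the Prékopa–Leindler inequality show that Steiner symmetrization does not increase the energy, and one differentiation shows that equality forces a reflection symmetry. We also find that, for all $p\ge1$ and without regularity assumptions, the extremals are exactly the $\mathrm{SL}(n)$-images of the Euclidean Pólya–Szegő extremals.

## 1. Introduction

Fix $n,m\ge1$, $1\le p<\infty$, and a convex body $Q\subset\mathbb R^m$ containing the origin, possibly on its boundary. Put $\Phi=h_Q^p$, where $h_Q(a)=\max_{q\in Q}q\cdot a$. For $f\in W^{1,p}=W^{1,p}(\mathbb R^n)$ and an $m\times n$ matrix $X$, let
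$$J_f(X)=\int_{\mathbb R^n}\Phi(X\nabla f)\,dx,$$
and let $j(X)$ be the mean of $\Phi(Xu)$ over $u\in S^{n-1}$. The *$m$th-order affine energy* is
$$\mathcal E(f)=d\Big(\int_{S^{nm-1}}J_f^{-nm/p}\Big)^{-1/(nm)},\qquad d=\Big(\int_{S^{nm-1}}j^{-nm/p}\Big)^{1/(nm)}.\tag{1}$$
These are $\mathcal E_p(Q,f)$ and $d_{n,p}(Q)$ of [LRZ], written with $X=\theta^\top$. Let $f^\star$ be the symmetric decreasing rearrangement of $|f|$. We exclude the trivial case $f=0$.

**Theorem.** *Let $0\neq f\in W^{1,p}(\mathbb R^n)$.*

**(a)** *$\mathcal E(f)\ge\mathcal E(f^\star)$.*

**(b)** *Equality holds if and only if $\|\nabla(f\circ L)\|_p=\|\nabla f^\star\|_p$ for some $L\in\mathrm{SL}(n)$. In that case $f$ does not change sign.*

**(c)** *Suppose that $p>1$ and*
$$\big|\{\nabla f^\star=0\}\cap\{0<f^\star<\|f\|_\infty\}\big|=0.\tag{2}$$
*Then equality holds if and only if the level sets $\{|f|>t\}$, $0<t<\|f\|_\infty$, are, up to null sets, dilates of one ellipsoid about its centre.*

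Parts (a) and (c) form the main theorem of Langharst, Roysdon and Zhao [LRZ, Theorem 1.2].

### Previous proofs

For $m=1$, the inequality is due to Lutwak, Yang and Zhang [LYZ2], Cianchi, Lutwak, Yang and Zhang [CLYZ], and Haberl, Schuster and Xiao [HSX]. Its equality cases are due to Wang [W] and Nguyen [N]. We know of three methods.

1. Solve an $L^p$ Minkowski problem on almost every level set and apply a Petty projection inequality. This is how [LRZ] proves (a).
2. Combine a Busemann–Petty centroid inequality with the Pólya–Szegő principle for convex symmetrization and its equality cases [FV]. This is the shortest known deduction. It originates in [HJM, N], is used in recent work such as [M], and is how [LRZ] proves (c).
3. For $m=1$, apply Steiner symmetrization to the function, as done by Lin [L] and Lin and Xi [LX]. The proof in [LX] relies on the analysis of reduced boundaries of subgraphs in [CF]. Its equality theorem requires a strictly convex integrand and a bounded connected domain of finite perimeter.

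For general $m$, methods 1 and 2 rest on the $m$th-order affine isoperimetric inequalities of Haddad, Langharst, Putterman, Roysdon and Ye [HLPRY]. Those need their own symmetrization argument and, for the equality cases, a lemma on projections of $Q$ proved by topological degree.

### What is new

We keep the plan of symmetrizing in one direction and comparing fibres, which comes from [LYZ1, L, LX, HLPRY]. Two arguments make it short.

- **Lemma 2** compares $f$ with its Steiner symmetral by one conditional Jensen inequality. No information about the boundaries of level sets is needed.
- **Lemma 3** applies the Prékopa–Leindler inequality to $e^{-J_f}$, in place of the Brunn–Minkowski inequality for the body $\{J_f\le1\}$. Equality then makes the whole function $J_f$ symmetric on each fibre, and one differentiation shows that the centres of symmetry depend linearly on the fibre.

We therefore never analyse equality in Lemma 2 and need no strict convexity. This is also why we obtain (b), which is not in [LRZ] and requires neither $p>1$ nor (2).

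### Classical results used

For $f\ge0$, the Steiner symmetral $S_ef$ is obtained by taking the symmetric decreasing rearrangement of $f$, centred on $e^\perp$, on each line parallel to the unit vector $e$. Besides basic real analysis, we use three facts.

**(F1) Symmetrization** [B, V]. If $0\le f\in W^{1,p}$, then $S_ef$ and $f^\star$ belong to $W^{1,p}$. The map $S_e$ does not increase $L^p$ distances. Some sequence of iterated Steiner symmetrals of $f$ converges to $f^\star$ in $L^p$.

**(F2) Prékopa–Leindler, with Dubuc's equality condition** [D]. Let $V_0,V_1,W:\mathbb R^m\to\mathbb R$ be continuous, with $\int e^{-V_0}=\int e^{-V_1}<\infty$ and $2W(\frac{s_0+s_1}2)\le V_0(s_0)+V_1(s_1)$ for all $s_0,s_1$. Then $\int e^{-W}\ge\int e^{-V_0}$. If equality holds, $V_1$ is a translate of $V_0$.

**(F3) Brothers–Ziemer** [BZ]. If $p>1$, $0\le f\in W^{1,p}$ satisfies (2), and $\|\nabla f\|_p=\|\nabla f^\star\|_p$, then $f$ is a translate of $f^\star$.

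The Euclidean theorem (F3) serves only to pass from (b) to (c). The proof in [LRZ] also relies on it, through [FV].

## 2. Elementary properties

The function $\Phi$ is nonnegative, convex and positively $p$-homogeneous, and so is $J_f$. Since $Q$ is bounded and has interior points,
$$|\Phi(a)-\Phi(b)|\le C(|a|+|b|)^{p-1}|a-b|,\qquad \Phi(a)+\Phi(-a)>0\quad(a\ne0).\tag{3}$$
Integrating over all $m\times n$ matrices, define
$$Z(f)=\int e^{-J_f(X)}\,dX,\qquad Z_0=\int e^{-j(X)}\,dX.$$

**Lemma 1.** *Let $0\ne f\in W^{1,p}$.*

(i) *$J_f(X)\ge c|X|^p$ for some $c>0$, and $\mathcal E(f)^{nm}=Z_0/Z(f)$.*

(ii) *If $|\det L|=1$, then $J_{f\circ L}(X)=J_f(XL^\top)$ and $Z(f\circ L)=Z(f)$.*

(iii) *$\mathcal E(f)\le\|\nabla f\|_p$. Equality holds if $J_f(XR)=J_f(X)$ for all $X$ and all $R\in O(n)$, in particular if $f$ is radial.*

(iv) *If $f_k\in W^{1,p}$, $f_k\to f$ in $L^p$, and $X_k\to X$, then*
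$$J_f(X)\le\liminf J_{f_k}(X_k),\qquad \limsup Z(f_k)\le Z(f).$$

*Proof.* (i) Let $X\neq0$, and choose $q\in Q$ with $a=X^\top q\ne0$. If $J_f(X)=0$, then $a\cdot\nabla f\le h_Q(X\nabla f)=0$ a.e. Thus $f$ is monotone on almost every line parallel to $a$, which is impossible for $0\ne f\in L^p$. The lower bound follows by continuity and homogeneity. The formula for $\mathcal E$ is (1) in polar coordinates.

(ii) Use the chain rule and the fact that $X\mapsto XL^\top$ preserves Lebesgue measure.

(iii) As in [LRZ], we average over $O(n)$. For its Haar probability measure, $\int J_f(XR)\,dR=\|\nabla f\|_p^p\,j(X)$. Jensen's inequality gives
$$Z(f)=\iint e^{-J_f(XR)}\,dR\,dX\ge\int e^{-\|\nabla f\|_p^p\,j(X)}\,dX=Z_0\|\nabla f\|_p^{-nm},$$
with equality if $J_f(XR)$ does not depend on $R$.

(iv) For a standard mollifier $\kappa$, we have $\kappa*\nabla f_k\to\kappa*\nabla f$ pointwise. By Fatou's lemma and Jensen's inequality,
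$$J_{\kappa*f}(X)\le\liminf J_{\kappa*f_k}(X_k)\le\liminf J_{f_k}(X_k).$$
Shrinking the mollifier gives the first assertion. Together with (i) and compactness of the unit sphere, it implies that $J_{f_k}\ge c'|\cdot|^p$ for some $c'>0$ and all large $k$. The second assertion now follows from the reverse Fatou lemma. ∎

## 3. One Steiner symmetrization

Fix $e$ and use orthonormal coordinates $x=(x',y)\in\mathbb R^{n-1}\times\mathbb R$ with $e=(0,1)$. Write $X=(A,s)$, where $s\in\mathbb R^m$ is the last column, so that
$$X\nabla f=A\nabla'f+s\,\partial_yf.$$
For $n=1$, the variables $x'$ and $A$ are absent. Throughout this section, $0\le f\in W^{1,p}$, $f\neq0$, and $g=S_ef$.

**Lemma 2.** *For every $A$ and all $z,r\in\mathbb R^m$,*
$$2J_g(A,r)\le J_f(A,z+r)+J_f(A,z-r).$$

*Proof.* We may assume that $f>0$ and $\partial_yf\ne0$ a.e. Indeed, let $f_\varepsilon=f+\varepsilon e^{-|x|^2}$. The sets $\{\partial_yf_\varepsilon=0,\ y\ne0\}$ are pairwise disjoint, so all but countably many are null. As $\varepsilon\downarrow0$, we have $J_{f_\varepsilon}\to J_f$ pointwise and $S_ef_\varepsilon\to g$ in $L^p$. By Lemma 1(iv), the inequality passes to the limit.

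Consider the maps $\pi_f(x)=(x',f(x))$ and $\pi_g(x)=(x',g(x))$ into $H=\mathbb R^{n-1}\times(0,\infty)$. They send Lebesgue measure to the same measure $\nu$, which is finite on $\mathbb R^{n-1}\times(\delta,\infty)$ for each $\delta>0$. For $u\in L^p(\mathbb R^n)$, let $\mathbb E u$ be its conditional expectation given $\pi_f$. This is the function on $H$ determined by
$$\int\varphi(\pi_f)\,u\,dx=\int\varphi\;\mathbb Eu\,d\nu\qquad(\varphi\in C_c^\infty(H)).$$

On almost every line parallel to $e$, the function $f$ takes each value only on a null set. Hence $2|y|=\ell(\pi_g(x))$ a.e., where $\ell(x',t)=|\{f(x',\cdot)>t\}|$. Every function that is even in $y$ is therefore a function of $\pi_g$. In particular, there are Borel functions $\xi,\beta$ on $H$ with
$$\nabla'g=\xi(\pi_g),\qquad|\partial_yg|=\beta(\pi_g)\quad\text{a.e.}$$
We claim the following weak form of the classical formulas for the derivatives of a Steiner symmetral (compare [CF]):
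$$\mathbb E\,\nabla'f=\xi,\qquad \mathbb E\,\partial_yf=0,\qquad \mathbb E\,|\partial_yf|\ge\beta.\tag{4}$$

Given $\varphi\in C_c^\infty(H)$, put $\Psi(x',t)=\int_0^t\varphi(x',\tau)\,d\tau$. The function $\Psi(\pi_f)$ vanishes outside a set $\{f>\delta\}$ of finite measure, so it lies in $W^{1,1}(\mathbb R^n)$ and its gradient has integral zero. By the chain rule,
$$\int\varphi(\pi_f)\,\nabla f\,dx=-\Big(\int\nabla'\Psi\,d\nu,\ 0\Big).$$
The same identity holds for $g$, with the same right side. This proves the two equalities in (4).

Now let $\varphi\ge0$. On almost every line parallel to $e$, the functions $\Psi(\pi_f)$ and $\Psi(\pi_g)$ vanish at infinity and have the same maximum, and the second is symmetric decreasing. Comparing their total variations,
$$\int\varphi(\pi_f)|\partial_yf|\,dy\ge2\max_y\Psi(\pi_f)=\int\varphi(\pi_g)|\partial_yg|\,dy.$$
Integrating in $x'$ completes the proof of (4).

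For $a\in\mathbb R^m$, the function $\lambda\mapsto\sum_\pm\Phi(a\pm\lambda r)$ is even and convex, hence nondecreasing on $[0,\infty)$. This fact, the conditional Jensen inequality and (4) give
$$\begin{aligned}
\sum_\pm J_f(A,z\pm r)&=\sum_\pm\int\Phi\big(A\nabla'f+z\,\partial_yf\pm r\,|\partial_yf|\big)\,dx\\
&\ge\sum_\pm\int\Phi\big(A\xi\pm r\,\mathbb E|\partial_yf|\big)\,d\nu\\
&\ge\sum_\pm\int\Phi(A\xi\pm r\beta)\,d\nu\;=\;\sum_\pm J_g(A,\pm r).
\end{aligned}$$
The last sum equals $2J_g(A,r)$, because $g$ is even in $y$. ∎

**Lemma 3.** *We have $Z(f)\le Z(g)$. If equality holds, there is a linear map $R$ with $\det R=-1$ that fixes $e^\perp$ pointwise and satisfies $J_f(XR)=J_f(X)$ for all $X$.*

*Proof.* Fix $A$. By Lemma 2, (F2) applies to $V_0(s)=J_f(A,s)$, $V_1(s)=J_f(A,-s)$ and $W(s)=J_g(A,s)$. Thus
$$\int e^{-J_f(A,s)}\,ds\le\int e^{-J_g(A,s)}\,ds.\tag{5}$$
Integrating in $A$ gives $Z(f)\le Z(g)$.

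Suppose $Z(f)=Z(g)$. Then (5) is an equality for almost every $A$. For such an $A$, (F2) provides $z\in\mathbb R^m$ with
$$J_f(A,z+r)=J_f(A,z-r)\qquad\text{for all }r\in\mathbb R^m.\tag{6}$$
We compute $z$. Put $\eta=\partial_yf$ and $v=A\nabla'f+\eta z$. Replacing $r$ by $r/\varepsilon$ in (6) and using homogeneity, we get
$$\int\big[\Phi(\varepsilon v+\eta r)-\Phi(\varepsilon v-\eta r)\big]\,dx=0\tag{7}$$
for $\varepsilon>0$, and by continuity for $\varepsilon=0$.

For almost every $r$, the convex function $\Phi$ is differentiable at $r$ and $-r$, hence at all nonzero multiples of $r$. For such $r$, differentiate (7) at $\varepsilon=0^+$. Dominated convergence applies by (3), and the integrand vanishes identically where $\eta=0$. We obtain
$$\big(\nabla\Phi(r)-\nabla\Phi(-r)\big)\cdot b=0,\qquad\text{where } b=\int_{\{\eta\ne0\}}|\eta|^{p-2}\eta\,v\,dx.$$
So the locally Lipschitz function $F(r)=\Phi(r)+\Phi(-r)$ satisfies $b\cdot\nabla F=0$ a.e. Hence $F(b)=F(0)=0$, and $b=0$ by (3). By the definition of $v$, this says that
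$$z=Aw,\qquad w=-\frac1{\|\eta\|_p^{p}}\int_{\{\eta\ne0\}}|\eta|^{p-2}\eta\,\nabla'f\,dx.$$
Here $\|\eta\|_p>0$, since $0\ne f\in L^p$.

The vector $w$ does not depend on $A$. Thus (6) gives $J_f(A,2Aw-s)=J_f(A,s)$ for all $s$ and almost every $A$, and by continuity for every $A$. Take $R(x',y)=(x'+2yw,-y)$, for which $(A,s)R=(A,2Aw-s)$. ∎

## 4. Proof of the Theorem

**Step 1: the inequality for $f\ge0$.** By (F1), choose iterated Steiner symmetrals $f_k\to f^\star$ in $L^p$. Lemmas 3 and 1(iv) give
$$Z(f)\le\limsup Z(f_k)\le Z(f^\star).$$
By Lemma 1(i), this is (a).

**Step 2: equality for $f\ge0$.** Suppose $Z(f)=Z(f^\star)$. The $n\times n$ matrix
$$M_f=\int X^\top X\,e^{-J_f(X)}\,dX$$
is positive definite, and $M_{f\circ L}=L^{-1}M_fL^{-\top}$ for $L\in\mathrm{SL}(n)$ by Lemma 1(ii). Choose $L\in\mathrm{SL}(n)$ proportional to $M_f^{1/2}$ and put $u=f\circ L$. Then $M_u$ is a positive multiple of the identity, and $u^\star=f^\star$.

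For each direction $e$, Lemma 3 and Step 1 give
$$Z(u)\le Z(S_eu)\le Z(f^\star)=Z(u).$$
So Lemma 3 provides a map $R$ with $J_u(XR)=J_u(X)$ for all $X$. Substituting $X\mapsto XR$ in the integral defining $M_u$ shows that $R^\top M_uR=M_u$, so $R$ is orthogonal. As it fixes $e^\perp$ and has determinant $-1$, it is the orthogonal reflection in $e^\perp$. These reflections generate $O(n)$. By Lemma 1(iii),
$$\|\nabla(f\circ L)\|_p=\mathcal E(u)=\mathcal E(f^\star)=\|\nabla f^\star\|_p.$$

**Step 3: the inequality is strict if $f$ changes sign.** Write $f=f_+-f_-$, with both parts nonzero. Then $J_f(X)=J_{f_+}(X)+J_{f_-}(-X)$. Apply the reverse Minkowski inequality with exponent $-nm/p$ in (1), followed by Step 1:
$$\mathcal E(f)^p\ge\mathcal E(f_+)^p+\mathcal E(f_-)^p\ge\|\nabla (f_+)^\star\|_p^p+\|\nabla (f_-)^\star\|_p^p.\tag{8}$$

Let $\mu(t)$ and $P(t)=c_n\mu(t)^{1-1/n}$ be the volume and perimeter of the ball $\{f^\star>t\}$. The radial profile of $f^\star$ is locally absolutely continuous. So for almost every $t\in(0,\|f\|_\infty)$, its slope at height $t$ has absolute value $P/|\mu'|\in(0,\infty)$. Changing variables from radius to height gives the usual formula
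$$\|\nabla f^\star\|_p^p=\int_0^{\|f\|_\infty}P^p\,|\mu'|^{1-p}\,dt.$$
The same formula holds for $f_\pm$, with functions $\mu_\pm$ and $P_\pm$, and $\mu=\mu_++\mu_-$.

On the nonempty interval where both $\mu_\pm$ are positive, we have $P<P_++P_-$ and $|\mu'|=|\mu_+'|+|\mu_-'|$ a.e. There, Hölder's inequality gives
$$P^p|\mu'|^{1-p}<P_+^p|\mu_+'|^{1-p}+P_-^p|\mu_-'|^{1-p}\quad\text{a.e.}$$
For larger $t$, $\mu$ coincides with one of $\mu_\pm$. Hence the right side of (8) is strictly greater than $\|\nabla f^\star\|_p^p=\mathcal E(f^\star)^p$.

**Step 4: conclusion.** Steps 1–3 prove (a), the necessity in (b), and the assertion about signs. Conversely, if $\|\nabla(f\circ L)\|_p=\|\nabla f^\star\|_p$ with $L\in\mathrm{SL}(n)$, then Lemma 1 gives
$$\mathcal E(f)=\mathcal E(f\circ L)\le\|\nabla(f\circ L)\|_p=\mathcal E(f^\star).$$
So equality holds in (a). This proves (b).

Finally, let $p>1$ and assume (2). Taking absolute values does not change the $L^p$ norm of the gradient. By (F3), the condition in (b) therefore holds if and only if $|f|\circ L$ is a translate of $f^\star$ for some $L\in\mathrm{SL}(n)$. This means exactly that the level sets $\{|f|>t\}$ are dilates of one ellipsoid about its centre, which proves (c). ∎
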